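\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Snew}{S^{\mathrm{new}}_{2\kappa}(R)}

\begin{document}

\title[Hecke fields and first moments]{Generation of Hecke fields by squares of modular $L$-values: a first moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform with trivial central character and $p$ an odd prime not dividing its level. We give a short proof of a theorem of Blomer, Burungale, Michel and Min: if the conductor of $\chi$ is a large power of $p$, then $|L^{\rm alg}(1/2,f\otimes\chi)|^2$ generates $\Qq_f(\chi)$ over $\Qq(\mu_p)$. Their hypotheses on complex multiplication, on inner twists and on the size of $p$ are not needed. The functional equation and a little Galois theory reduce the problem to a first moment, which is evaluated directly.
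\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke fields}
Let $f=\sum_{n\geq1}a_f(n)e(nz)$ be a newform of weight $2\kappa$, level $R$ and trivial central character. Its coefficients generate a number field $\Qq_f$, the \emph{Hecke field}. For a primitive Dirichlet character $\chi$ with Gauss sum $G(\chi)$, write $\Qq_f(\chi)$ for the extension generated by the values of $\chi$. Shimura \cite[Theorem 1]{Sh} attached periods $\Omega_f^{\pm}\in\Cc^\times$ to the newforms in such a way that
\[
L_f(\chi)=L^{\rm alg}(1/2,f\otimes\chi):=\frac{G(\ov\chi)L(1/2,f\otimes\chi)}{\Omega_f^{\chi(-1)}}
\]
belongs to $\Qq_f(\chi)$ and satisfies
\begin{equation}\label{reci}
L_f(\chi)^\sigma=L_{f^\sigma}(\chi^\sigma)\qquad\text{for all }\sigma\in\Gal(\ov\Qq/\Qq).
\end{equation}
How much of the field $\Qq_f(\chi)$ can be recovered from this one number?

Fix an odd prime $p\nmid R$. Let $\Xi_p$ be the group of characters of $p$-power conductor and $\Xi_p^w$ its subgroup of wild characters, those of $p$-power order. Rohrlich \cite{Ro} proved that $L_f(\chi)$ vanishes only finitely often in this family. Luo and Ramakrishnan \cite{LR} showed that the twisted values, taken together, determine $f$, and that their ratios generate $\Qq_f(\mu_{p^\infty})$ over $\Qq(\mu_{p^\infty})$. Sun \cite[Theorem D]{Sun} found that a single value is enough: for all but finitely many $\chi\in\Xi_p^w$, the number $L_f(\chi)$ generates $\Qq_f(\chi)$ over $\Qq(\mu_p)$ (see \cite[Remark 6.3]{BBMM} about the base field). Blomer, Burungale, Michel and Min \cite[Theorem 1.3]{BBMM} then proved the same for the squared absolute value.

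\begin{thm}[Blomer--Burungale--Michel--Min]\label{BBMMthm}
Suppose that $f$ has neither complex multiplication nor a non-trivial quadratic inner twist, and that $p>2\max(2,[\Qq_f:\Qq])$. Then $\Qq_f(\chi)=\Qq(\mu_p,|L_f(\chi)|^2)$ for all but finitely many $\chi\in\Xi_p^w$.
\end{thm}

\subsection{Main result}
The purpose of this paper is to give a short proof of Theorem \ref{BBMMthm}. The argument uses none of its three hypotheses.

\begin{thm}\label{mainthm}
Let $f$ be any newform of weight $2\kappa$, level $R$ and trivial central character, let $p\nmid R$ be an odd prime, and let $c\in\Qq_f^\times$. Then
\[
\Qq_f(\chi)=\Qq(\mu_p,c|L_f(\chi)|^2)
\]
for all but finitely many $\chi\in\Xi_p$.
\end{thm}

Theorem \ref{BBMMthm} is contained in the case $c=1$. The variants in \cite[Theorems 1.5 and 6.6]{BBMM}, which allow a tame twist and a constant $c$ respectively, are also special cases.

\subsection{About the proof}
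The proof in \cite{BBMM} rests on an asymptotic formula for the twisted \emph{second} moment of $L(1/2,f\otimes\chi)$ over a Galois orbit. Its error term requires shifted convolution sums and bilinear forms in Kloosterman sums \cite{BMil}, as well as the geometry of numbers, a sieve and the Sato--Tate law \cite{BMic}. The non-vanishing of the resulting main terms requires a theorem of Rajan \cite{Ra}. We avoid the second moment, and with it all of these tools, in three steps.

Suppose that an automorphism $\sigma$ fixes $\mu_p$ and $|L_f(\chi)|^2$ but moves the pair $(f,\chi)$. First, we replace $\sigma$ by a power under which the orbit of $(f,\chi)$ has prime length. Then $\chi^\sigma=\chi\eta$, where \emph{the conductor of $\eta$ divides $p^2$}. With $g=f^\sigma$ we obtain
\[
|L_g(\chi\eta)|^2=|L_f(\chi)|^2,
\]
and there are only finitely many possibilities for $(g,\eta)$.

Second, the functional equation determines the argument of $L_f(\chi)$ modulo $\pi$. We can therefore take a square root and obtain a \emph{linear} relation
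\[
L_g(\chi\eta)=\omega L_f(\chi),
\]
where $\omega$ also lies in a finite set.

Third, this relation persists when $\chi$ is conjugated over a suitable fixed number field, and the quotient of the two Gauss sums in it is constant along that orbit. A twisted first moment then gives $g\otimes\eta=f$. Hence $\eta=1$ and $g=f$, contrary to the choice of $\sigma$.

The ingredients are classical. Averaging an unbalanced approximate functional equation over a Galois orbit is Rohrlich's method \cite{Ro}. Inserting a twist to read off the Hecke eigenvalues is the idea of Luo and Ramakrishnan \cite{LR}, and Proposition \ref{moment} is a variant of these computations. The use of \eqref{reci} together with a determination theorem to recover $\Qq_f$ follows \cite{LR,Sun,BBMM}. The behaviour of the Gauss sums is an instance of the stability of local constants \cite[Lemme 4.16]{De1}; closely related partial Gauss sums occur in the work of Kwon and Sun \cite[\S2]{KS} on the analogous problem for $\mathrm{GL}(1)$. What we add is the reduction in the first two steps. It recovers $\Qq_f$ and $\Qq(\chi)$ at the same time, without any non-vanishing result for traces.

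\begin{rem}
The second moment formula \cite[Theorem 4.1]{BBMM} is of independent interest, and we do not reprove it. Our method also says nothing about the products $L_f(\chi)\ov{L_g(\chi)}$ with $f\neq g$ proposed in \cite[Remark 1.3]{BBMM}.
\end{rem}

\subsection{Outline of the paper}
Section \ref{prelim} recalls standard properties of newforms and proves three elementary lemmas. These properties and \eqref{reci} are the only results that we quote. The first moment is computed in Section \ref{momentsec}. The second and third steps above are carried out in Section \ref{detsec}. The first step, and the proof of Theorem \ref{mainthm}, are in Section \ref{gensec}.

\subsection*{Notations and Definitions}
\begin{itemize}
\item All number fields lie in $\ov\Qq\subset\Cc$, and $\mu_n$ is the group of $n$-th roots of unity. We write $e(z)=e^{2\pi iz}$. The inverse of a residue class $x$ is $\ov x$, and a starred sum runs over invertible classes.
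\item $\Snew$ is the finite set of normalized newforms of weight $2\kappa$ on $\Gamma_0(R)$. We put $\lambda_f(n)=a_f(n)n^{1/2-\kappa}$ and $L(s,f\otimes\chi)=\sum_n\lambda_f(n)\chi(n)n^{-s}$.
\item Throughout, $p\nmid R$ is an odd prime and $q=p^h$. Elements of $\Xi_p$ are always taken primitive, and $\Xi_p(h)$ is the finite set of those of conductor $q$. As $(\Zz/q\Zz)^\times$ is cyclic, a character $\eta\in\Xi_p$ has conductor dividing $p^2$ if and only if $\eta^{p(p-1)}=1$. Likewise, if $h\geq2$ and $\chi\in\Xi_p(h)$, then the image of $\chi$ contains $\mu_{p^{h-1}}$ and its kernel in $(\Zz/q\Zz)^\times$ has order dividing $p-1$.
\item The Gauss sum of $\chi\in\Xi_p(h)$ and the Kloosterman sum are
\[
G(\chi)=\sideset{}{^*}\sum_{x\bmod q}\chi(x)e\Big(\frac xq\Big),\qquad
S(1,a;q)=\sideset{}{^*}\sum_{x\bmod q}e\Big(\frac{x+a\ov x}q\Big).
\]
Recall that $G(\chi)G(\ov\chi)=\chi(-1)q$.
\end{itemize}

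\section{Preliminaries}\label{prelim}

\subsection{Basic properties of newforms}\label{basic}
Let $f\in\Snew$. The field $\Qq_f$ is totally real, and $f^\sigma=\sum_n a_f(n)^\sigma e(nz)$ lies in $\Snew$ for every $\sigma\in\Gal(\ov\Qq/\Qq)$ \cite[Corollary 12.4.5]{DI}. Deligne \cite{De2} proved that $|\lambda_f(n)|$ is at most the number of divisors of $n$. We only use the consequence
\begin{equation}\label{deligne}
\lambda_f(n)n^{-1/2}\ll n^{-2/5}.
\end{equation}
If $\eta$ is a primitive character of conductor $m$ coprime to $R$, then the twist $f\otimes\eta$ is a newform of level $Rm^2$ \cite[Proposition 14.20]{IK}. Two normalized newforms of the same weight whose $n$-th coefficients agree for all $n$ coprime to $p$ have the same level and are equal, by strong multiplicity one \cite[Theorem 4.6.19]{Mi}.

\subsection{The functional equation}
Let $\chi\in\Xi_p(h)$. By \cite[Proposition 14.20]{IK}, the function
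\[
\Lambda(s,f\otimes\chi)=\Big(\frac{q\sqrt R}{2\pi}\Big)^s\Gamma\big(s+\kappa-\tfrac12\big)L(s,f\otimes\chi)
\]
is entire and satisfies
\begin{equation}\label{fe}
\Lambda(s,f\otimes\chi)=\eps(f,\chi)\Lambda(1-s,f\otimes\ov\chi),\qquad
\eps(f,\chi)=\eps(f)\chi(R)\frac{G(\chi)^2}{q},
\end{equation}
where $\eps(f)=\pm1$ is the root number of $f$.

\begin{lem}\label{square}
For $\chi\in\Xi_p$ the number $|L_f(\chi)|^2$ lies in $\Qq_f(\chi)$, and
\begin{align}
(|L_f(\chi)|^2)^\sigma&=|L_{f^\sigma}(\chi^\sigma)|^2\quad\text{for all }\sigma\in\Gal(\ov\Qq/\Qq),\label{reci2}\\
L_f(\chi)^2&=\eps(f)\chi(-R)\,|L_f(\chi)|^2.\label{phase}
\end{align}
\end{lem}

\begin{proof}
Since $f$ has real coefficients, \eqref{reci} for complex conjugation gives $|L_f(\chi)|^2=L_f(\chi)L_f(\ov\chi)$. This proves the first assertion and \eqref{reci2}. Multiplying \eqref{fe} at $s=1/2$ by $G(\ov\chi)$ gives $L_f(\chi)=\eps(f)\chi(-R)L_f(\ov\chi)$, and \eqref{phase} follows.
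\end{proof}

We use the approximate functional equation \cite[Theorem 5.3]{IK} with sums of lengths $q^{3/2}$ and $q^{1/2}$:
\begin{equation}\label{afe}
\begin{split}
L(1/2,f\otimes\chi)={}&\sum_{n\geq1}\frac{\lambda_f(n)\chi(n)}{n^{1/2}}V\Big(\frac n{q^{3/2}}\Big)\\
&+\eps(f,\chi)\sum_{n\geq1}\frac{\lambda_f(n)\ov\chi(n)}{n^{1/2}}V\Big(\frac n{q^{1/2}}\Big),
\end{split}
\end{equation}
where
\[
V(y)=\frac1{\Gamma(\kappa)}\int_{2\pi y/\sqrt R}^\infty e^{-t}t^{\kappa-1}\,dt.
\]
(It comes from shifting the contour in $\int_{(2)}\Lambda(\frac12+u,f\otimes\chi)q^{u/2}\,du/u$ and applying \eqref{fe}.) The function $V$ is positive and decreasing, it decays exponentially, and $V(y)=1+O(y)$. In particular
\begin{equation}\label{Vsum}
\sum_{n\geq1}n^{-2/5}V\Big(\frac n{q^{1/2}}\Big)\leq\int_0^\infty t^{-2/5}V\Big(\frac t{q^{1/2}}\Big)dt\ll_f q^{3/10}.
\end{equation}

\subsection{Galois average of Dirichlet characters}
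For $j\geq2$, the group
\[
\Gamma_j=\Gal(\Qq(\mu_{p^j})/\Qq(\mu_p))
\]
is cyclic of order $p^{j-1}$. Its only subgroup of prime order is generated by $\zeta\mapsto\zeta^{1+p^{j-1}}$. This subgroup fixes $\mu_{p^{j-1}}$ pointwise and lies in every non-trivial subgroup of $\Gamma_j$. We deduce a standard orthogonality relation (compare \cite[Lemma 3.1]{Sun}).

\begin{lem}\label{orth}
Let $F$ be a number field containing $\mu_{p(p-1)}$, let $\chi\in\Xi_p$ and let $p\nmid n$. Then
\[
\frac1{[F(\chi):F]}\sum_{\tau\in\Gal(F(\chi)/F)}\chi^\tau(n)=
\begin{cases}\chi(n)&\text{if }\chi(n)\in F,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Suppose that $\chi(n)\notin F$, the other case being clear. Write $\chi(n)=\xi\zeta$ with $\xi\in\mu_{p-1}$ and $\zeta$ of order $p^j$. Then $\zeta\notin F$, so $j\geq2$ and $\Gal(F(\chi)/F)$ has non-trivial image in $\Gamma_j$. Hence some $\tau$ multiplies $\chi(n)$ by $\zeta^{p^{j-1}}\in F\setminus\{1\}$. The sum is therefore unchanged on multiplication by this number, so it vanishes.
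\end{proof}

\subsection{Kloosterman sums and Gauss sums}
Both parts of the next lemma are well known (see \cite[\S12.3]{IK} and \cite[Lemme 4.16]{De1}). They follow from the same substitution.

\begin{lem}\label{expsums}
{\rm(a)} If $h\geq2$ and $p\nmid a$, then $|S(1,a;q)|\leq2(pq)^{1/2}$.

{\rm(b)} If $h\geq4$ and $\chi\in\Xi_p(h)$, there is a unique $u_\chi\in(\Zz/p^2\Zz)^\times$ such that $\chi(1+q/p^2)=e(u_\chi/p^2)$. For every $\eta$ of conductor dividing $p^2$,
\[
G(\ov{\chi\eta})=\ov\eta(u_\chi)G(\ov\chi).
\]
\end{lem}

\begin{proof}
Let $r=p^j$ with $1\leq j\leq h/2$. The class $v=1+q/r$ is $1$ modulo $r$ and has inverse $1-q/r$ modulo $q$. Given $u\in(\Zz/r\Zz)^\times$, the substitution $x\mapsto vx$ thus permutes the classes $x$ modulo $q$ with $x\equiv u\mods r$. It multiplies $e(x/q)$ by $e(u/r)$, and $e(a\ov x/q)$ by $e(-a\ov u/r)$.

(a) Take $j=\lfloor h/2\rfloor$. The terms of $S(1,a;q)$ with $x\equiv u\mods r$ add up to zero unless $u^2\equiv a\mods r$. This leaves at most two values of $u$, each with $q/r\leq(pq)^{1/2}$ terms.

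(b) Take $j=2$. The terms of $G(\ov\chi)$ with $x\equiv u\mods{p^2}$ add up to zero unless $\chi(v)=e(u/p^2)$. At most one $u$ satisfies this equation, and one does because $G(\ov\chi)\neq0$. The formula follows since $\ov\eta$ is constant on each class modulo $p^2$.
\end{proof}

\section{First moment over a Galois orbit}\label{momentsec}

This section contains all the analysis that we need.

\begin{prop}\label{moment}
Let $f\in\Snew$, let $F$ be a number field containing $\mu_{p(p-1)}$, and let $\ell\geq1$ be an integer coprime to $p$. Then, uniformly for $\chi\in\Xi_p(h)$ as $h\to\infty$,
\[
\frac1{[F(\chi):F]}\sum_{\tau\in\Gal(F(\chi)/F)}\ov{\chi^\tau}(\ell)\,L(1/2,f\otimes\chi^\tau)=\frac{\lambda_f(\ell)}{\ell^{1/2}}+o(1).
\]
\end{prop}

\begin{proof}
Implied constants may depend on $f$, $F$ and $p$. Let $w$ be the number of roots of unity in $F$, and put
\[
D=(p-1)w,\qquad Z=\{z\in(\Zz/q\Zz)^\times:\ \chi(z)\in F\}.
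\]
We may assume that $h\geq2$ and $q>\ell^D$. If $z\in Z$, then $z^w$ lies in the kernel of $\chi$, so $z^D=1$. As $(\Zz/q\Zz)^\times$ is cyclic, it follows that $|Z|\leq D$. We insert \eqref{afe} and consider its two sums in turn.

\emph{The first sum.} By Lemma \ref{orth}, it contributes
\[
\sum_{\substack{n\geq1\\ n\ov\ell\in Z}}\chi(n\ov\ell)\frac{\lambda_f(n)}{n^{1/2}}V\Big(\frac n{q^{3/2}}\Big).
\]
The term $n=\ell$ tends to $\lambda_f(\ell)\ell^{-1/2}$. For every other term, $n^D-\ell^D$ is a non-zero multiple of $q$, and so $n>q^{1/D}$. Moreover, each interval $(jq,(j+1)q]$ contains at most $D$ values of $n$. By \eqref{deligne} and \eqref{Vsum}, the total of the terms with $n\neq\ell$ is
\[
\ll q^{-2/(5D)}+\sum_{j\geq1}(jq)^{-2/5}V\Big(\frac j{q^{1/2}}\Big)\ll q^{-2/(5D)}+q^{-1/10}.
\]

\emph{The second sum.} For $p\nmid n$, expanding the square of the Gauss sum gives
\[
\eps(f,\chi^\tau)\,\ov{\chi^\tau}(\ell n)=\frac{\eps(f)}q\sideset{}{^*}\sum_{x,y\bmod q}\chi^\tau(Rxy\,\ov{\ell n})\,e\Big(\frac{x+y}q\Big).
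\]
By Lemma \ref{orth} and Lemma \ref{expsums}(a), the average of this expression over $\tau$ is
\[
\frac{\eps(f)}q\sum_{z\in Z}\chi(z)S(1,z\ell n\ov R;q)\ll q^{-1/2}.
\]
By \eqref{deligne} and \eqref{Vsum} again, the second sum contributes $\ll q^{-1/2}q^{3/10}=q^{-1/5}$.
\end{proof}

\section{Determination of newforms}\label{detsec}

For $\eta=1$, statements of the following type appear in \cite[Theorem A]{LR} and \cite[Proposition 5.1]{Sun} without absolute values, and in \cite[Theorem 6.3]{BBMM} with them. The additional twist $\eta$ is what will allow us to recover the values of $\chi$.

\begin{thm}\label{determination}
Let $f,g\in\Snew$, let $\eta$ be a character of conductor dividing $p^2$, and let $\gamma\in\ov\Qq^\times$. If
\begin{equation}\label{hyp}
|L_g(\chi\eta)|^2=\gamma\,|L_f(\chi)|^2
\end{equation}
for infinitely many $\chi\in\Xi_p$, then $g=f$ and $\eta=1$.
\end{thm}

\begin{proof}
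By \eqref{phase}, the relation \eqref{hyp} is equivalent to
\[
L_g(\chi\eta)^2=\eps(f)\eps(g)\eta(-R)\gamma\cdot L_f(\chi)^2,
\]
in which the constant does not depend on $\chi$. For one of its two square roots $\omega\in\ov\Qq$ we therefore have
\begin{equation}\label{linear}
L_g(\chi\eta)=\omega L_f(\chi)
\end{equation}
for all $\chi$ in an infinite set $\mathcal X\subset\Xi_p$. Passing to an infinite subset, we may assume that all $\chi\in\mathcal X$ have conductor at least $p^4$, the same parity, and the same invariant $u_\chi=u$ in Lemma \ref{expsums}(b). Note that $\chi\eta$ then has the same conductor as $\chi$.

Fix a number field $F$ containing $\Qq_f$, $\Qq_g$, $\omega$ and $\mu_{p^2(p-1)}$. Let $\chi\in\mathcal X$ and $\tau\in\Gal(F(\chi)/F)$. Then $\tau$ fixes $f$, $g$, $\eta$ and $\omega$, so \eqref{reci} shows that \eqref{linear} holds for $\chi^\tau$ as well. Since $\tau$ fixes $e(u/p^2)$, we also have $u_{\chi^\tau}=u$. Cancelling the Gauss sums by Lemma \ref{expsums}(b), we obtain
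\[
L(1/2,g\otimes(\chi\eta)^\tau)=C\,L(1/2,f\otimes\chi^\tau),\qquad
C=\omega\,\eta(u)\,\frac{\Omega_g^{\chi\eta(-1)}}{\Omega_f^{\chi(-1)}},
\]
where $C$ depends neither on $\chi\in\mathcal X$ nor on $\tau$.

Multiply this identity by $\ov{\chi^\tau}(\ell)=\eta(\ell)\ov{(\chi\eta)^\tau}(\ell)$, average over $\tau$, and let the conductor of $\chi\in\mathcal X$ tend to infinity. As $F(\chi\eta)=F(\chi)$, Proposition \ref{moment} applies to both sides and gives
\[
\eta(\ell)\lambda_g(\ell)=C\lambda_f(\ell)\qquad\text{for all }\ell\geq1\text{ coprime to }p.
\]
Taking $\ell=1$ shows that $C=1$. By strong multiplicity one (\S\ref{basic}), the newforms $g\otimes\eta$ and $f$ are equal. Their levels are $Rm^2$ and $R$, where $m$ is the conductor of $\eta$. Hence $\eta=1$ and $g=f$.
\end{proof}

\section{Generation of Hecke fields}\label{gensec}

\subsection{Choice of an automorphism}

\begin{lem}\label{choice}
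Let $f\in\Snew$ and $\chi\in\Xi_p(h)$ with $h\geq3$, and let $K$ be a field with $\Qq(\mu_p)\subseteq K\subsetneq\Qq_f(\chi)$. Then there is $\sigma\in\Gal(\ov\Qq/K)$ such that $\eta=\chi^\sigma\ov\chi$ has conductor dividing $p^2$ and $(f^\sigma,\eta)\neq(f,1)$.
\end{lem}

\begin{proof}
Since $K\neq\Qq_f(\chi)$, some $\rho\in\Gal(\ov\Qq/K)$ moves the pair $(f,\chi)$. The orbit of this pair under the powers of $\rho$ has finite length $n>1$. Choose a prime $r\mid n$ and put $\sigma=\rho^{n/r}$. Then $\sigma$ moves $(f,\chi)$, which means that $(f^\sigma,\eta)\neq(f,1)$.

On the other hand $\sigma^r$ fixes $\chi$, whose image contains $\mu_{p^{h-1}}$. So the image of $\sigma$ in $\Gamma_{h-1}$ is trivial or of prime order, and $\sigma$ fixes $\mu_{p^{h-2}}$ pointwise. The character $\chi^{p(p-1)}$ takes its values in $\mu_{p^{h-2}}$, so it is fixed by $\sigma$. Thus $\eta^{p(p-1)}=1$, and the conductor of $\eta$ divides $p^2$.
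\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $\chi\in\Xi_p(h)$ with $h\geq3$, the field
\[
K_\chi=\Qq(\mu_p,c|L_f(\chi)|^2)
\]
is contained in $\Qq_f(\chi)$ by Lemma \ref{square}. Suppose that the inclusion is strict for infinitely many $\chi$. For each of them, choose $\sigma$ and $\eta$ by Lemma \ref{choice} with $K=K_\chi$. Since $\sigma$ fixes $c|L_f(\chi)|^2$, formula \eqref{reci2} gives
\[
|L_{f^\sigma}(\chi\eta)|^2=\frac c{c^\sigma}\,|L_f(\chi)|^2.
\]
The triple $(f^\sigma,\eta,c/c^\sigma)$ lies in a finite set independent of $\chi$, so one triple occurs for infinitely many $\chi$. For this triple, Theorem \ref{determination} gives $(f^\sigma,\eta)=(f,1)$. This contradicts the choice of $\sigma$.
\end{proof}

\begin{rem}
Neither Rohrlich's theorem nor Sun's was used, and for the family $\Xi_p$ both follow from Theorem \ref{mainthm}. Indeed, $L_f(\chi)=0$ would give $K_\chi=\Qq(\mu_p)$. Also, by \eqref{reci} and \eqref{reci2}, an automorphism fixing $L_f(\chi)$ fixes $|L_f(\chi)|^2$, so that $|L_f(\chi)|^2\in\Qq(L_f(\chi))$.
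\end{rem}

\end{document}
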